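# Weights on unit cubes and phase transitions in the high-density hard-core model on $\mathbb Z^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazel, Stuhl and Suhov determined the densest packings of spheres of diameter $D$ with centres in $\mathbb Z^3$ for $D^2=2,3,4,5,6,8,9,10,11,12$ and $D^2=2\ell^2$. In most of these cases they also described the periodic pure phases at large fugacity. We give a simpler proof, in which every case with $D^2\le12$ is checked by hand. The main change is to weigh particles around the centres of unit cubes instead of around lattice sites. For $D^2=11$, a short discharging argument replaces an enumeration of more than seven billion configurations.

## 1. Introduction

An *admissible configuration* (AC) of the hard-core (HC) model is a set $\phi\subset\mathbb Z^3$ whose points, called particles, are at mutual distance at least $D$. A finite AC has statistical weight $u^{\sharp\phi}$, where $u$ is the fugacity. For $u>1$ the *periodic ground states* (PGSs) are the periodic ACs of maximal density. One asks which of them generate *extreme periodic Gibbs measures* (EPGMs) when $u$ is large. ACs that are locally optimal everywhere, whether periodic or not, are called *perfect configurations* (PCs); see Section 2.

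The case $D^2=2$ goes back to Dobrushin [Do]. The following theorem is due to Mazel, Stuhl and Suhov [MSS1]; see also their overview [MSS2].

**Main Theorem.** *The maximal densities, the PCs, the PGSs and, for $u\ge u^0(D)$, the EPGMs are as in Table 1.*

| $D^2$ | density | PCs | number of PGSs | EPGMs |
|---|---|---|---|---|
| 2 | 1/2 | FCC | 2 | 2 |
| 3 | 1/4 | BCC | 4 | 4 |
| 4 | 1/8 | cube tilings; sliding | $\aleph_0$ | |
| 5 | 1/9 | one layered family | $\aleph_0$ | 72, deformed HCP |
| 6 | 1/12 | two layered families | $\aleph_0$ | |
| 8 | 1/16 | FCC | 16 | 16 |
| 9 | 1/20 | deformed FCC | 120 | 120 |
| 10 | 1/26 | deformed FCC | 208 | 208 |
| 11 | 1/32 | a continuum; sliding | $\aleph_0$ | |
| 12 | 1/32 | BCC | 32 | 32 |
| $2\ell^2$, $\ell=2^n$ | $1/(2\ell^3)$ | FCC, one class | $2\ell^3$ | $2\ell^3$ |
| $2\ell^2$, other $\ell$ with $3\nmid\ell$ | $1/(2\ell^3)$ | FCC, several classes | finite | one per PGS in a non-empty union of classes |
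| $2\ell^2$, $3\mid\ell$ | $1/(2\ell^3)$ | layered | $\aleph_0$ | |

**Table 1.** An empty entry means that no assertion is made, here or in [MSS1]. The PCs are described explicitly in the corresponding sections.

For $D^2=5,6,8,9,10,12$, the proof in [MSS1] uses weights centred at lattice sites, and a program verifies the resulting local inequalities. For $D^2=11$ it enumerates 7,758,631,864 local configurations, and a second program redistributes volume between discrete Voronoi cells. He's recent criterion for crystallization [He] takes such a local inequality as a hypothesis. We know of no earlier proof by hand.

Our proof has three new ingredients.

1. Around the centre of a unit cube, at most three weights suffice, and one short lemma treats eight values of $D$. Its equality cases are few enough to classify the PCs directly.
2. For $D^2=11$ we show that doubly covered cubes cannot outnumber uncovered ones.
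3. For $D^2=5$ a convex hull argument in two extreme layers finds all excitations of energy at most two.

Averaging overlapping weights is Blichfeldt's idea [Bl], and with weights $0,1$ it is the code–anticode bound [De]. From [MSS1] we take the optimal configurations and the plan of propagating equality cases from point to point. For $D^2=5$ we also take their weight function, their triangle argument and their count of energy by excesses. The passage from a local inequality to a Peierls bound follows Holsztyński and Slawny [HS].

We quote the same three general results as [MSS1], and state each where it is used:

- the Pirogov–Sinai theorem;
- its extension by Bricmont and Slawny, needed only for the EPGMs at $D^2=5$;
- Hales' theorem, needed only in Section 9.

The last cannot be avoided, because the densities for $D^2=2\ell^2$ imply Kepler's conjecture as $\ell\to\infty$. The arithmetic enumeration of FCC sub-lattices in Appendix A of [MSS1] is not needed for Table 1, and we do not reprove it.

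Section 2 sets up the method. Sections 3–8 treat $D^2\le12$ and Section 9 treats $D^2=2\ell^2$. Theorems marked A concern PCs, and those marked B concern EPGMs.

## 2. The HC model: defects, perfect configurations and weights on cells

A *symmetry* is an isometry of $\mathbb Z^3$, and a *class* is an orbit under symmetries. A vector has *type* $(a,b,c)$ if it is a signed permutation of $(a,b,c)$. Two distinct sites *conflict* if their distance is less than $D$, and are *compatible* otherwise. Write
$$\mathbb A_3=\{x:\ x_1+x_2+x_3\text{ even}\},\qquad \mathbb B=\{x:\ x_1\equiv x_2\equiv x_3 \bmod 2\}.$$
For a two-dimensional lattice $\Lambda$, a *stack of $\Lambda$ with steps in $P$* is a union of layers $p_k+\Lambda$, $k\in\mathbb Z$, with $p_{k+1}-p_k\in P$.

### 2.1. Defects

For each $D$ we give a number $C$ and a local rule, invariant under symmetries, that declares certain points to be *defects* of an AC. For some $\kappa>0$, every AC $\phi$ with period $N$ along each axis will satisfy
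$$N^3-C\,\sharp\phi\ \ge\ \kappa\,\sharp\{\text{defects}\},\tag{2.1}$$
where both counts are per period. A *PC* is an AC without defects. For $D^2\le12$ the left side of (2.1) is a sum of non-negative local deficits, which form an m-potential, and the defects are the points of positive deficit.

In every case there are periodic PCs, and they have density $1/C$. So $1/C$ is the maximal density: a large cube cut from any AC can be repeated periodically, with gaps of width $D$. Moreover, the PGSs are exactly the periodic PCs. It follows that an AC is perfect if each of its finite pieces occurs in a periodic AC of density $1/C$. This is how we check that the listed configurations are PCs.

*Sliding* occurs if a PC stays perfect when one line of its particles is moved along itself. The two PCs can then be exchanged in an arbitrarily long box at the cost of a bounded number of particles.

**Theorem PS** ([PS], [Z]; for hard-core potentials, [MSS3]). *Suppose there are finitely many PGSs. Suppose that for every $r$ there is $\kappa_r>0$ such that, whenever an AC $\omega$ differs from a PGS $\varphi$ at finitely many sites,*
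$$\sharp(\varphi\setminus\omega)-\sharp(\omega\setminus\varphi)\ge\kappa_r\,\sharp\{x:\ \omega\text{ agrees with no PGS within distance }r\text{ of }x\}.\tag{2.2}$$
*Then for large $u$ there is a non-empty union of classes of PGSs, called dominant, whose members generate distinct EPGMs. There are no other EPGMs.*

**Lemma 2.1.** *If (2.1) holds and there are finitely many PCs, then Theorem PS applies. If the PCs form one class, each generates its own EPGM and there are no others.*

**Proof.** A finite shift-invariant family consists of periodic configurations, so the PCs are the PGSs. By compactness, every site counted in (2.2) has a defect within a distance depending only on $r$ and $D$. Take a large period $N$ of $\varphi$ and repeat the perturbation $\omega$ with this period. The left side of (2.1) is then $C$ times the left side of (2.2). ∎

### 2.2. Weights on cells

A *cell* is a point of $(\mathbb Z+\frac12)^3$, that is, the centre of a unit cube. A cell $c$ *sees* a site $y$ at the *position* $v=2(y-c)$. The three nearest shells of positions are $S_3,S_{11},S_{19}$, indexed by $|v|^2$. They have types $(1,1,1)$, $(3,1,1)$, $(3,3,1)$ and sizes $8,24,24$. Two positions are compatible if and only if
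$$v\cdot v'\le\tfrac12\big(|v|^2+|v'|^2\big)-2D^2.\tag{2.3}$$
We use the standard fact that at most four vectors in $\mathbb R^3$ can have pairwise negative inner products.

Give the shells the following weights, and let $C$ be the total weight of all positions.

| $D^2$ | 2 | 3 | 4 | 6 | 8 | 9 | 10 | 12 |
|---|---|---|---|---|---|---|---|---|
| $S_3$ | 1/4 | 1/2 | 1 | 3/4 | 1 | 1 | 1 | 1 |
| $S_{11}$ | 0 | 0 | 0 | 1/4 | 1/3 | 1/2 | 1/2 | 1 |
| $S_{19}$ | 0 | 0 | 0 | 0 | 0 | 0 | 1/4 | 0 |
| $C$ | 2 | 4 | 8 | 12 | 16 | 20 | 26 | 32 |

The *load* $W(c)$ is the total weight of the particles seen by $c$.

**Lemma 2.2.** *In every AC, $W(c)\le1$ for all cells $c$.*

**Proof.** For $D^2=2,3,4$ a unit cube holds at most $4,2,1$ particles respectively.

For $D^2=6$ the shell $S_3$ holds at most one particle. A particle at $(1,1,1)$ leaves in $S_{11}$ only the permutations of $(-3,-1,-1)$, which conflict with each other. Particles in $S_{11}$ have negative inner products, so there are at most four.

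Let $D^2\ge8$. A particle in $S_3$ excludes every other position of positive weight: (2.3) requires an inner product at most $-9$, and the least available is $-7$. If $S_{11}$ holds $n$ particles, then
$$0\le\Big|\sum v\Big|^2\le 11n+n(n-1)(11-2D^2).$$
Hence $n\le3,2,2,1$ for $D^2=8,9,10,12$.

It remains to consider $S_{19}$ for $D^2=10$. Particles in $S_{19}$ have negative inner products, so there are at most four. Each has inner product at most $-5$ with any particle in $S_{11}$. Two particles $v,v'\in S_{11}$ satisfy $|v+v'|\le2$, and so leave $S_{19}$ empty.

A single particle at $(-3,-1,-1)$ leaves the positions $(1,3,3)$ and $(3,s,t)$ with $s^2+t^2=10$. Among these the compatible pairs are
$$\{(3,s,t),(3,-s,-t)\}\quad\text{and}\quad\{(1,3,3),(3,s,t)\}\ \text{ with }s+t<0.\tag{2.4}$$
No three of them are mutually compatible. ∎

The sum of $1-W(c)$ over a period is $N^3-C\sharp\phi$. So (2.1) holds, the defects being the cells with $W(c)<1$. No particle can be added to a PC, since some load would then exceed 1. To identify a PC, it therefore suffices to find a known PC inside it.

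## 3. Cases $D^2=2,3,4$

**Theorem 3.1A.** *For $D^2=2$ the PCs are the two shifts of $\mathbb A_3$. For $D^2=3$ they are the four shifts of $\mathbb B$.*

**Proof.** In a PC every unit cube holds four alternate vertices if $D^2=2$, and two opposite vertices if $D^2=3$. So a particle $x$ forces $x+y$ for all $y$ of type $(1,1,0)$, respectively $(1,1,1)$. ∎

**Theorem 3.1B.** *For large $u$ there are exactly $2$ and $4$ EPGMs respectively, one for each PC.*

**Proof.** Apply Lemma 2.1. ∎

For $D^2=4$, place a $2\times2\times2$ block around each particle. The PCs are exactly the ACs whose blocks tile space.

**Theorem 3.2.** *Up to a symmetry, every PC for $D^2=4$ is obtained by piling up planar tilings by $2\times2$ squares and then moving some full vertical columns by one unit. Each planar tiling is a square grid in which some rows, or some columns, are moved by one unit. There is a continuum of PCs, infinitely many are periodic, and sliding occurs.*

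**Proof.** Let $\varepsilon_i(c)$ be the parity of the $i$-th coordinate of the particle whose block contains the cell $c$. Along a line of cells in direction $i$ the blocks follow in steps of two, so $\varepsilon_i$ does not depend on $c_i$. A change of another $\varepsilon_j$ along this line marks a boundary between blocks. Hence:

$(*)$ *the place of such a change determines $\varepsilon_i$ on the line.*

In the plane, $(*)$ shows that $\varepsilon_1$ or $\varepsilon_2$ is constant, which describes the planar tilings.

In space, $\varepsilon_3$ divides the horizontal plane into two regions, possibly empty. Suppose that over one of them $\varepsilon_1$ and $\varepsilon_2$ do not depend on $c_3$. Then the blocks over it form full columns, and moving these columns makes $\varepsilon_3$ constant, as required.

Otherwise, by $(*)$, each region contains a full line in some direction $i\in\{1,2\}$ over which $\varepsilon_i$ depends on $c_3$. These two lines are disjoint, so they have the same direction, say $1$. Every line in direction $2$ then meets both regions, so by $(*)$ the function $\varepsilon_2$ depends only on $c_1$. If $\varepsilon_2$ were not constant, $(*)$ would make $\varepsilon_1$ constant, which it is not. So $\varepsilon_2$ is constant, and the PC is a pile of planar tilings in direction $2$.

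The last assertions follow by moving arbitrary vertical columns of $2\mathbb Z^3$. ∎

## 4. Case $D^2=5$

Here we centre the weights at sites, as in [MSS1]. Put
$$f(x)=\max\big(0,\,1-|x|^2/3\big),\qquad F_\phi(x)=\sum_{y\in\phi}f(y-x).$$
Then $C=\sum_x f(x)=9$.

**Lemma 4.1.** *In every AC, $F_\phi(x)\le1$. Equality holds exactly when the vectors $y-x$ of length at most $\sqrt2$, $y\in\phi$, form one of the following sets: $\{0\}$; a pair $\{e,-e+e'\}$ with $e,e'$ orthogonal unit vectors; a triple of type $(1,1,0)$ with sum zero.*

**Proof.** The vector $0$ excludes all the others. A unit vector $e$ leaves only the four vectors $-e+e'$, which conflict with each other. Finally, $n$ compatible vectors of type $(1,1,0)$ have inner products at most $-1$, so their sum has squared length at most $n(3-n)$. ∎

Thus (2.1) holds, the defects being the sites with $F_\phi<1$, and again no particle can be added to a PC. Put
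$$d=(1,1,1),\qquad h(x)=d\cdot x,\qquad w_i=3e_i-d.$$
The $w_i$ generate a triangular lattice $L$ of side $\sqrt6$, which has index 3 in $\mathbb Z^3\cap\{h=0\}$.

**Theorem 4.1A.** *Up to a symmetry, the PCs for $D^2=5$ are the stacks of $L$ with steps in $\{(2,1,0),(2,0,1)\}$.*

**Proof.** Apart from $d$, every integer vector with $h=3$ has squared length at least 5. So these stacks are admissible, and their density is $1/9$.

Conversely, let $\varphi$ be a PC. If $0,w_1\in\varphi$, then Lemma 4.1 at $(1,-1,0)$ and $(1,0,-1)$ gives $-w_2,-w_3\in\varphi$. Repeating this, we see that any pair at distance $\sqrt6$ extends to a full layer, orthogonal to a main diagonal.

Such a pair exists. Otherwise the triples of Lemma 4.1 never occur. With $0\in\varphi$, the site $(1,1,0)$ then forces, say, $(2,1,0)\in\varphi$. The site $(1,0,1)$ next forces $(1,0,2)\in\varphi$, and these two particles are at distance $\sqrt6$.

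So assume $L\subset\varphi$. The site $e_1$ requires one of $(2,\pm1,0),(2,0,\pm1)$, and those with a minus sign conflict with $w_1$. By symmetry let $(2,1,0)\in\varphi$. The site $e_2$ likewise requires $(1,2,0)$ or $(0,2,1)$, and the first conflicts with $(2,1,0)$. The particles $(2,1,0)$ and $(0,2,1)$ differ by $w_1$, so they extend to the layer $(2,1,0)+L$. Continue upwards and downwards. ∎

Let $\mathscr H$ be the class of stacks whose steps alternate. These are the deformed HCP configurations. Their period lattice $L+2\mathbb Zd$ has index 18 and there are four diagonals, so $\sharp\mathscr H=72$.

**Theorem 4.1B.** *For large $u$ there are exactly $72$ EPGMs, one for each member of $\mathscr H$.*

The vacant sites in the plane of a layer are the centres of its triangles, and they form two cosets of $L$. Such a site $x$ conflicts with the vertices of its triangle, and otherwise only with $x\pm d$ if these are occupied. Call $x$ *free* if neither is occupied.

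Each adjacent layer blocks one of the two cosets. They block the same coset exactly when the steps below and above the layer differ. So a layer has one free site per particle if these steps differ, and none otherwise.

**Lemma 4.2.** *Let $\varphi$ be a PC and $\xi$ a finite non-empty AC disjoint from $\varphi$. Let $\eta$ be the set of particles of $\varphi$ that conflict with $\xi$. Then $\sharp\eta-\sharp\xi\ge3$, unless $\xi$ is a single free site.*

**Proof.** Let $\eta'$ consist of the $y\in\varphi$ that conflict with some $x\in\xi$ satisfying $|h(x-y)|\le2$. Put $E(y)=3(1-F_\xi(y))\in\{0,1,2,3\}$. Since $F_\varphi=1$ on $\xi$,
$$\sum_{y\in\eta'}E(y)=3(\sharp\eta'-\sharp\xi).$$

Let $K$ be the part of $\eta'$ in the highest layer that it meets. A site strictly between two layers is within $\sqrt2$ of a particle in each, so no point of $\xi$ lies above $K$. A point $x\in\xi$ within $\sqrt2$ of $y\in K$ therefore has one of three forms, and each form puts further points into $K$:

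| $x-y$ | $-e_i$ | $e_i-d$ | $e_i-e_j$ |
|---|---|---|---|
| further points of $K-y$ | $-w_i$ | $w_i$ | $w_i,\ -w_j$ |

Every point of $\xi$ with $h$ within 2 of this layer arises in this way, so $\sharp K\ge2$. The compatible pairs in the table are
$$\{-e_i,\ e_i-e_j\},\qquad\{e_i-d,\ e_j-e_i\},\qquad\{e_i-e_j,\ e_j-e_k\},$$
where $k=i$ is allowed. Each of these pairs makes $y$ the midpoint of two points of $K$. So a vertex $y$ of the convex hull of $K$ has $E(y)\ge2$, unless $y-e_i\in\xi$ for some $i$. In that case $E(y)=1$, and we call the vertex *weak*.

We claim that $\sum_KE\ge4$. This is clear if no vertex is weak. So let $y$ be a vertex with, say, $y-e_1\in\xi$, and put $y'=y-w_1\in K$. Relative to $y'$, this point of $\xi$ lies at $(1,-1,-1)$, which conflicts with
$$-e_2,\quad -e_3,\quad e_1-d,\quad e_1-e_2,\quad e_1-e_3.$$
Lemma 4.1 now gives $E(y')\ge1$. Also $y'$ is not a weak vertex, since $y'-e_1\in\xi$ would make it a midpoint. This proves the claim if the hull has three or more vertices.

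If the hull is a segment, only the form $e_1-d$ can occur at its other end $z$. So $E(z)\ge2$, and $E(z)=3$ if $z=y'$. The claim follows.

The same bound holds in the lowest layer meeting $\eta'$. If the two layers differ, then $\sum E\ge8$, so $\sharp\eta'-\sharp\xi\ge3$.

If they coincide, $\xi$ lies in the plane of $K$ and only the forms $e_i-e_j$ occur. Vertices of the hull then have $E\ge2$. Other points of $K$ on its boundary have $E\ge1$, since $E=0$ would put all six neighbours into $K$. Thus $\sum E\le6$ forces the hull to be a triangle with no further point of $K$ on its boundary. Each corner contains a triangle of the layer, so all angles are $60^\circ$ and the hull is a single triangle of the layer. Then $\xi$ is its centre, and $\sharp\eta=3$ only if this site is free. ∎

We use the theorem of Bricmont and Slawny in the case of domination in second order, specialized as follows. Their paper is written for finite potentials. As in [MSS1], we take it in its hard-core version, in which inadmissible configurations have weight zero.

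**Theorem BS** ([BS, Section 2]). *Suppose that an HC model has an m-potential and satisfies the following conditions.*

*(a) For every $s$ there is $r$ such that an AC with no defects within distance $r$ of a sphere agrees with a PC within distance $s$ of that sphere. Also, for $r$ large, two ACs are equal if they agree outside a finite set and have no defects within distance $r$ of it.*

*(b) The only non-trivial finite perturbations of a PC $\varphi$ that lose at most two particles are removals of one or two particles and certain local exchanges losing two. A local rule assigns each exchange to a nearby particle; let $t(y,\varphi)$ be the number assigned to $y$.*

*(c) The PCs in which $t$ takes its largest value at every particle form one finite class.*

*Then for large $u$ the members of this class generate distinct EPGMs, and there are no others.*

Condition (a) supplies the retouch property and the uniqueness of local ground states required in [BS]. Conditions (b) and (c) supply domination, because removals contribute the same factor $1+u^{-1}$ per particle to every PC.

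**Proof of Theorem 4.1B.** By compactness and Theorem 4.1A, far from defects an AC agrees on large balls with stacks. On overlapping balls these stacks have the same diagonal and the same layers. A thickened sphere is connected, and so is each of its plane sections. Hence the local stacks along a sphere fit together into one stack.

Next, far from defects every particle lies on a line of particles with spacing $\sqrt6$, and any two consecutive particles determine the line. Following such lines out of a finite set gives the second part of (a).

Lemma 4.2 gives (b), the exchanges being insertions at free sites. Here $t(y,\varphi)=1$ if the two steps adjoining the layer of $y$ differ, and $t(y,\varphi)=0$ otherwise. So (c) holds with the class $\mathscr H$. ∎

## 5. Case $D^2=6$

Let $M$ be the rhombic lattice generated by $a=(2,1,1)$ and $b=(2,-1,-1)$.

**Theorem 5.1.** *Up to a symmetry, the PCs for $D^2=6$ are the stacks of $L$ with steps in $\{(2,1,1),(1,2,1),(1,1,2)\}$ and the stacks of $M$ with steps in $\{(1,-1,2),(-1,-1,2)\}$.*

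**Proof.** In these stacks all squared distances are even, and adjacent layers lie in planes at squared distance $16/3$ or $9/2$. So the stacks are admissible, and their density is $1/12$.

Conversely, let $\varphi$ be a PC containing $0$. By the proof of Lemma 2.2, each cell sees either one particle in each of $S_3$ and $S_{11}$, or four particles in $S_{11}$.

*Step 1: two local rules.* The cells $(\pm1,\pm1,\pm1)/2$ show that $0$ has exactly one neighbour of type $(2,1,1)$ in each octant. We call these eight vectors its *star*.

Take two vectors of $S_{11}$ with negative inner product. If their entries $\pm3$ are in the same place, their signs differ there. Otherwise their signs differ in at least two places.

Now take four such vectors, and suppose that two of them differ in sign only in place $i$. These two have their entries $\pm3$ in place $i$. The other two then have their entries $\pm3$ elsewhere, and differ from the first two in both remaining signs. So they differ from each other at most in place $i$, which is impossible. Hence the four sign vectors are alternate vertices of a cube.

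The cell $(3,1,1)/2$ sees $0$ with signs $(-,-,-)$. So it sees a particle either at $(1,1,1)$, or in $S_{11}$ with signs $(+,+,-)$. In terms of sites,
$$\text{one of }(2,1,1),\ (2,1,-1),\ (2,2,0),\ (3,1,0)\text{ lies in }\varphi.\tag{5.1}$$

*Step 2: the stars.* Identify the octants with the vertices of the cube $[-1,1]^3$. If the neighbour in an octant has its entry $\pm2$ in place $i$, say that the vertex *chooses* its face orthogonal to $e_i$. Adjacent vertices cannot choose the same face. Call an edge *marked* if both its ends choose faces orthogonal to it. Marked edges are disjoint.

Suppose neither end of the edge $(1,1,\pm1)$ chooses the face $x_1=1$. By (5.1), $(3,1,0)$ or $(2,2,0)$ lies in $\varphi$. The first alternative can hold for only one edge of this face, because the sites $(3,\pm1,0),(3,0,\pm1)$ conflict with each other. The second marks the edge, because $(2,2,0)$ conflicts with $(1,2,\pm1)$.

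So a face that is never chosen would contain three marked edges, which is impossible. A face chosen once contains exactly one marked edge, and a face chosen twice contains none. There are eight choices, so exactly four faces are chosen once. Hence there are exactly two marked edges, and they share no face. They are either skew or opposite.

If they are skew, we may assume that the star contains $(1,-1,\pm2)$ and $(\pm2,1,1)$. The faces $x_1=-1$ and $x_3=-1$ are then chosen twice, which gives $(-2,-1,-1)$ and $(-1,1,-2)$. The last two vertices must choose the faces $x_2=\pm1$. So the star contains the regular hexagon
$$\pm(2,1,1),\quad\pm(1,-1,2),\quad\pm(1,2,-1).$$

If they are opposite, we may assume that the star contains $\pm a,\pm b$. The octants $(\pm,-,+)$ then hold one of the pairs
$$U=\{(1,-1,2),(-1,-2,1)\},\qquad U'=\{(-1,-1,2),(1,-2,1)\},$$
and the opposite octants hold $-U$ or $-U'$. With $U,-U$ or $U',-U'$ the star again contains a regular hexagon. Otherwise we call it *bent*.

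*Step 3: layers.* The *degree* of a bond of length $\sqrt6$ is the number of equilateral triangles of $\varphi$ containing it. The 24 vectors of type $(2,1,1)$ form four hexagons, orthogonal to the main diagonals. Triangles at $0$ correspond to adjacent vertices of one hexagon.

In a star containing a hexagon, the six bonds of the hexagon have degree 2. The other two lie in the octants of its normal and have degree 0. In a bent star, $\pm a,\pm b$ have degree 1 and the other four bonds have degree 2.

Suppose some star is bent. The other end of a bond of degree 1 is also bent, with the same set $\{\pm a,\pm b\}$, since any member determines this set. So we may assume $M\subset\varphi$. Every $x\in M$ has the pair $U$ or $U'$ above it. The points of $U$ differ by $a$, so $U$ at $x$ forces $U$ at $x\pm a$. Likewise $U'$ at $x$ forces $U'$ at $x\pm b$. Hence the choice is constant on $M$, and it gives the next layer. Repeating this in both directions gives a stack of $M$.

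Suppose no star is bent. A bond of degree 2 belongs to the hexagons at both its ends, and it determines them. So we may assume $L\subset\varphi$. The bond from $0$ into the octant of $d$ has degree 0, so the hexagon at its other end is also orthogonal to $d$. This gives the next layer, and repetition gives a stack of $L$. ∎

## 6. Cases $D^2=8,9,12$

Let $\Lambda_9$ be the lattice generated by $(3,1,0)$, $(1,-3,0)$ and $(2,-1,2)$. It consists of square layers of side $\sqrt{10}$ at spacing 2, each lying over the centres of the squares below. So its minimal squared distance is 9 and its index is 20.

**Theorem 6.1A.** *For $D^2=8,9,12$ the PCs form the class of $2\mathbb A_3$, $\Lambda_9$, $2\mathbb B$ respectively. These classes have $16$, $120$ and $32$ members.*

**Proof.** The three lattices are admissible and have density $1/C$. Let $\varphi$ be a PC containing $0$.

*Case $D^2=8$.* The cell $(3,1,1)/2$ sees $0$ at $(-3,-1,-1)$. So it sees three particles in $S_{11}$, with inner products at most $-5$. For any two of them, each must have the sign opposite to the other's entry $\pm3$ in the place of that entry. Hence the three entries $\pm3$ are in different places, and the other two positions are $(1,3,-1)$ and $(1,-1,3)$. Thus $(2,2,0)\in\varphi$. By symmetry and repetition, $2\mathbb A_3\subset\varphi$.

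*Case $D^2=9$.* Each cell that sees $0$ in $S_{11}$ sees exactly one more particle there, which we call its *partner*. By (2.3), the partner for the cell $(3,1,1)/2$ is one of
$$(3,0,0),\ (3,1,0),\ (3,0,1),\ (3,1,1),\ (2,2,1),\ (2,1,2).$$
The square $\{3\}\times\{-1,0,1\}^2$ holds at most one particle.

No two particles differ by a vector of type $(3,1,1)$. Indeed, if $(3,1,1)\in\varphi$, the cells $(3,-1,1)/2$ and $(3,1,-1)/2$ must have the partners $(2,-2,1)$ and $(2,1,-2)$. These exclude both remaining candidates, $(2,-2,-1)$ and $(2,-1,-2)$, for the cell $(3,-1,-1)/2$.

Nor can $(3,0,0)\in\varphi$. If it were, the only sites available to load the cell $(3,3,1)/2$ would be $(i,3,0),(i,3,1),(i,2,2)$ with $i=1,2$. They all have weight $1/2$ and conflict with each other.

So every partner has type $(3,1,0)$ or $(2,2,1)$. An octant holds at most one particle of type $(2,2,1)$, and it serves only two of the three cells there. Hence we may assume $(3,1,0)\in\varphi$.

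The sites $(2,-2,\pm1)$ differ from $(3,1,0)$ by vectors of type $(3,1,1)$. So the cells $(3,-1,\pm1)/2$ have the partners $(2,-1,\pm2)$. These exclude partners of type $(2,2,1)$ for the cells $(1,-3,\pm1)/2$. Those two cells therefore share a partner in the plane $x_2=-3$, and it is $(1,-3,0)$.

Thus a bond $(3,1,0)$ at any particle forces its quarter-turn $(1,-3,0)$ and the bonds $(2,-1,\pm2)$. Repetition gives a square layer, then the adjacent layers, and so $\Lambda_9\subset\varphi$. Each image of $\Lambda_9$ contains four of the 24 vectors of type $(3,1,0)$ and is determined by any one of them. So there are six lattices and 120 PCs.

*Case $D^2=12$.* Suppose $(2,2,2)\notin\varphi$. The cell $(3,3,3)/2$ must be loaded, so after a permutation of coordinates $(3,1,2)$ or $(3,2,2)$ lies in $\varphi$. The cell $(3,3,1)/2$ can be loaded only by $(3,2,0)$, $(3,2,1)$, $(2,3,0)$ or $(2,3,1)$. Each of these conflicts with both $(3,1,2)$ and $(3,2,2)$. So $(2,2,2)\in\varphi$, and by symmetry and repetition $2\mathbb B\subset\varphi$. ∎

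**Theorem 6.1B.** *For large $u$ there are exactly $16$, $120$ and $32$ EPGMs respectively, one for each PC.*

**Proof.** Apply Lemma 2.1. ∎

## 7. Case $D^2=10$

Let $\Lambda_{10}$ be generated by $v_1=(3,-1,0)$, $v_2=(0,3,-1)$ and $v_3=(-1,0,3)$, whose sum is $p=(2,2,2)$. Its index is 26, and
$$\Big|\sum n_iv_i\Big|^2=4\sum n_i^2+3\sum_{i<j}(n_i-n_j)^2.$$
So it is admissible. Its vectors of squared length 10 are the $\pm v_i$, and those of squared length 12 are $\pm p$.

**Theorem 7A.** *The PCs for $D^2=10$ form the class of $\Lambda_{10}$, which has $208$ members.*

**Proof.** Let $\varphi$ be a PC containing $0$. The cell $(3,1,1)/2$ sees either a second particle in $S_{11}$ or a pair from (2.4). Up to exchanging the last two coordinates, $\varphi$ therefore contains one of the following:

- $(3,1,1)$ or $(3,1,0)$;
- $(3,-1,0)$, together with $(3,2,1)$ or $(2,2,2)$;
- $(3,-1,1)$, together with $(3,2,0)$ or $(2,2,2)$.

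So the square $\{3\}\times\{-1,0,1\}^2$ holds a particle, necessarily unique, and it is neither $(3,0,0)$ nor $(3,-1,-1)$. Changing signs excludes all four corners. Thus:

(i) *Every particle has exactly one neighbour of type $(3,1,0)$ in each of the six coordinate directions.*

Apply the list also after reflecting $x_3$. Since $(3,2,1)$ and $(3,2,-1)$ conflict, we get:

(ii) *If $0,(3,-1,0)\in\varphi$, then $(2,2,2)$ or $(2,2,-2)$ lies in $\varphi$.*

So assume $0,p\in\varphi$. The sites $3e_i+e_j$ with $j\ne i$ conflict with $p$. By (i), $\varphi$ contains $3e_i-e_{\sigma(i)}$ and likewise $p-3e_i+e_{\tau(i)}$, where $\sigma,\tau$ are maps of $\{1,2,3\}$ without fixed points.

The sites $3e_i-e_j$ and $p-3e_j+e_i$ are at distance 2, so $\tau(\sigma(i))\ne i$. If $\sigma$ took a value $j$ twice, no value would remain for $\tau(j)$. Hence $\sigma$ is a 3-cycle and $\tau=\sigma$. After a reflection, $\varphi$ contains the vertex set
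$$P=\{0,\ v_i,\ p-v_i,\ p:\ i=1,2,3\}$$
of the parallelepiped spanned by $v_1,v_2,v_3$.

Apply (ii) at $v_1$, whose neighbour $0$ lies in direction $(-3,1,0)$. It gives $v_1-p$ or $(1,-3,2)$, and the latter conflicts with $v_1+v_3=(2,-1,3)$. So $v_1-p\in\varphi$. The pair $v_1-p,\ v_1$ spans a parallelepiped as above. Its cycle is again $\sigma$, because $0=v_1-3e_1+e_2$ is a vertex. Thus $P-(v_2+v_3)\subset\varphi$.

By the cyclic and central symmetries of $P$, all the shifts $P\pm(v_i+v_j)$, $i\ne j$, lie in $\varphi$. Repetition gives $\Lambda_{10}\subset\varphi$. Four diagonals and two cycles give eight lattices, and hence $8\cdot26=208$ PCs. ∎

**Theorem 7B.** *For large $u$ there are exactly $208$ EPGMs, one for each PC.*

**Proof.** Apply Lemma 2.1. ∎

## 8. Case $D^2=11$

A particle *covers* the 32 cells that see it in $S_3\cup S_{11}$. By (2.3), two particles covering the same cell are at opposite positions in $S_{11}$. So a cell is covered at most twice, and the doubly covered cells are the midpoints of the pairs at distance $\sqrt{11}$. Call an uncovered cell a *hole*.

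Each ordered pair $(x,y)$ of particles at distance $\sqrt{11}$ will *claim* a hole. Apply a symmetry so that $x=0$ and $y=(3,1,1)$.

The cell $(1,3,3)/2$ sees the pair at
$$X=(-1,-3,-3),\qquad Y=(5,-1,-1).\tag{8.1}$$
If this cell is a hole, the pair claims it. This is a claim of the *first kind*, and $x$ is its *sponsor*.

Otherwise some particle covers this cell from a position $V$. By (2.3), $V\in S_{11}$, $V\cdot X\le-7$ and $V\cdot Y\le-3$. The first inequality leaves $(3,1,1)$, $(\pm1,3,1)$, $(1,3,-1)$ and their images under exchanging the last two coordinates. The second then leaves $(-1,3,1)$ and $(-1,1,3)$. So exactly one of the conflicting sites $(0,3,2)$ and $(0,2,3)$ is occupied. By symmetry let it be $k=(0,2,3)$.

In this case the pair claims the cell $(3,1,5)/2$, which sees $x,y,k$ at
$$X=(-3,-1,-5),\qquad Y=(3,1,-3),\qquad K=(-3,3,1).\tag{8.2}$$
This is a claim of the *second kind*, with *sponsor* $y$ and *witness* $k$.

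The claimed cell is a hole. Indeed, a covering position $V$ would lie in $S_{11}$ and satisfy $V\cdot Y\le-7$ and $V\cdot K\le-7$. Since $Y+K=(0,4,-2)$, this forces $V=(\pm1,-3,1)$. For each sign, one of the two inequalities fails.

**Lemma 8.1.** *A hole receives at most two claims.*

**Proof.** All positions are taken from the hole. Sponsors and witnesses lie in $S_{19}$, where compatibility means an inner product at most $-3$. So $S_{19}$ holds at most four particles. Among the 48 signed permutations, exactly two take one given vector of $S_{19}$ to another.

(a) *A particle sponsors at most one claim of each kind.* In (8.1), $X$ determines $Y$. In (8.2), the non-trivial signed permutation fixing $Y$ takes $K$ to $(-1,3,3)$, which conflicts with $K$.

(b) *A witness sponsors no claim.* Take the pattern (8.2). A claim of the first kind sponsored by $K$ needs a particle at $(-1,1,-5)$, which conflicts with $X$. A claim of the second kind sponsored by $K$ is the image of (8.2) under one of the maps
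$$Z\mapsto(Z_3,Z_1,Z_2),\qquad Z\mapsto(-Z_1,-Z_3,Z_2).$$
The first takes $X$ to $(-5,-3,-1)$, which conflicts with $X$. The second takes $K$ to $(3,-1,3)$, which conflicts with $Y$.

(c) *If there is a claim of the first kind, $S_{19}$ holds at most two particles.* Take the pattern (8.1). Another particle $Z\in S_{19}$ satisfies $Z\cdot X\le-3$ and $Z\cdot Y\le1$. So $Z$ is one of
$$(\pm1,3,3),\qquad(-3,3,\pm1),\qquad(-3,\pm1,3).$$
These six vectors have pairwise positive inner products, so at most one is occupied.

If all claims are of the first kind, (a) and (c) show that there are at most two. If both kinds occur, one of the two particles in $S_{19}$ is a witness. By (a) and (b) there are again at most two claims.

Finally, suppose that all claims are of the second kind. Three claims would have three different sponsors by (a). By (b), the fourth particle of $S_{19}$ would be their common witness. But only two images of (8.2) have a given witness. ∎

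**Theorem 8.2.** *For $D^2=11$ the maximal density is $1/32$. There is a continuum of PCs, infinitely many are periodic, and sliding occurs.*

**Proof.** Define the deficit of a covered cell to be $0$, and that of a hole with $j$ claims to be $1-j/2$. By Lemma 8.1 it is non-negative. Each doubly covered cell accounts for exactly two claims. So the total deficit per period is
$$\sharp\{\text{holes}\}-\sharp\{\text{doubly covered cells}\}=N^3-32\,\sharp\phi.$$
This is (2.1) with $C=32$, and the lattice $2\mathbb B$ attains the bound.

Split $2\mathbb B$ into lines parallel to $(1,1,1)$, and move any set of these lines by $(1,1,1)$. A moved particle differs from each point of $2\mathbb B$ by a vector with odd entries, whose squared length is either 3 or at least 11. The value 3 occurs only within the same line. So all these configurations are admissible. Periodic choices have density $1/32$, and hence every choice gives a PC. ∎

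## 9. Case $D^2=2\ell^2$

A *Barlow packing* is a stack of a triangular lattice, generated by vectors $a_1,a_2$ of length $D$ at angle $60^\circ$, with steps $\nu\pm t$. Here $t=(a_1+a_2)/3$, and $\nu$ is a normal vector of length $D\sqrt{2/3}$. The packing is FCC if only one of the two steps is used.

Call a point of a packing *regular* if the other points within distance $1.255D$ form the twelve-neighbour pattern of FCC or HCP. A non-empty packing whose points are all regular is a Barlow packing [Ha2, Section 1.3].

**Theorem H** ([Ha1, Section 1 and Theorems 1.7, 6.1]). *For saturated packings $\Lambda\subset\mathbb R^3$ of spheres of diameter $D$, there is a function $g(y,\Lambda)$, $y\in\Lambda$, with the following properties.*

1. *It depends only on the part of $\Lambda-y$ in a fixed ball, of radius $R\ge2D$.*
2. *It satisfies $g\ge D^3/\sqrt2$, with equality only at regular points.*
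3. *The sum of $g(y,\Lambda)$ over $|y|\le s$ is at most $\frac43\pi s^3+O(s^2)$.*

The function $g$ is the Voronoi volume plus Hales' negligible correction. In our case $D^3/\sqrt2=2\ell^3$.

Define the defects of an AC to be its irregular particles, together with the sites at distance at least $D$ from all particles.

**Lemma 9.1.** *Inequality (2.1) holds with $C=2\ell^3$.*

**Proof.** We may take $N$ large. Saturate $\phi$ periodically in $\mathbb R^3$, adding $m$ points per period. By property 3, the sum of $g$ over a period is at most $N^3$. Hence
$$N^3-2\ell^3\,\sharp\phi\ \ge\ 2\ell^3m+\sum_{y\in\phi}\big(g(y)-2\ell^3\big),$$
where the sum is over one period.

The number of defects within distance $R$ of an added point is $O(m)$. Every other defect is an irregular particle whose $R$-neighbourhood consists of lattice sites. There are finitely many such neighbourhoods up to shifts, so at these particles $g-2\ell^3$ is bounded below by a positive constant. ∎

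**Theorem 9.1A.** *For $D^2=2\ell^2$ the PCs are the Barlow packings contained in $\mathbb Z^3$, and their density is $1/(2\ell^3)$. Moreover:*

*(i) There are finitely many FCC sub-lattices. If $\ell=2^n$, the only one is $\ell\mathbb A_3$. Otherwise they fall into more than one class.*

*(ii) If $3\nmid\ell$, every PC is a shift of an FCC sub-lattice.*

*(iii) If $3\mid\ell$, there is a continuum of PCs, and infinitely many are periodic.*

**Proof.** The ACs without defects are exactly the Barlow packings in $\mathbb Z^3$, and $\ell\mathbb A_3$ is one of them.

(i) An FCC sub-lattice is generated by twelve integer vectors of squared length $2\ell^2$, so there are finitely many. If $4$ divides $|x|^2$, all coordinates of $x$ are even. So for $\ell=2^n$ the only such vectors are the twelve of type $(\ell,\ell,0)$.

If an odd prime $p$ divides $\ell$, we use quaternions as in [MSS1]. Write $p=q_0^2+q_1^2+q_2^2+q_3^2$, and let $q$ be the corresponding integer quaternion. The map $x\mapsto qx\bar q$ has an integer matrix $G$, equal to $p$ times a rotation.

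Each $4q_i^2$ has the form $p\pm G_{11}\pm G_{22}\pm G_{33}$. If $p$ divided $G$, it would divide every $q_i$, which is impossible. So $G/p$ is not a signed permutation, and therefore does not preserve $\mathbb A_3$. Thus $(\ell/p)G\mathbb A_3$ is a second FCC sub-lattice. It lies in another class, because $\ell\mathbb A_3$ is invariant under all signed permutations.

(ii) If both steps occur, then $2t$ and $3t$ are integer vectors. So $|t|^2=2\ell^2/3$ is an integer, and $3\mid\ell$.

(iii) Take $a_1=\ell(1,-1,0)$, $a_2=\ell(1,0,-1)$ and $\nu=\frac{2\ell}3(1,1,1)$. Both steps are integer vectors, so every sequence of steps gives a PC. ∎

**Theorem 9.1B.** *Let $3\nmid\ell$ and let $u$ be large. The EPGMs correspond one-to-one to the PGSs in a non-empty union of classes. For $\ell=2^n$ there are exactly $2^{3n+1}$ of them, generated by the shifts of $\ell\mathbb A_3$.*

**Proof.** Combine Lemma 9.1, Theorem 9.1A and Lemma 2.1. ∎

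This completes the proof of the Main Theorem.

## References

[Bl] H. F. Blichfeldt, The minimum value of quadratic forms, and the closest packing of spheres. *Math. Ann.* 101 (1929), 605–608.

[BS] J. Bricmont, J. Slawny, Phase transitions in systems with a finite number of dominant ground states. *J. Stat. Phys.* 54 (1989), 89–161.

[De] P. Delsarte, An algebraic approach to the association schemes of coding theory. *Philips Res. Rep. Suppl.* 10 (1973).

[Do] R. L. Dobrushin, The problem of uniqueness of a Gibbsian random field and the problem of phase transitions. *Funct. Anal. Appl.* 2 (1968), 302–312.

[Ha1] T. C. Hales, A proof of the Kepler conjecture. *Ann. of Math.* 162 (2005), 1065–1185.

[Ha2] T. C. Hales, *Dense Sphere Packings: A Blueprint for Formal Proofs.* Cambridge University Press, 2012.

[He] Q. He, Unified criteria for crystallization in hard-core lattice systems with applications to polyomino fluids and multi-component mixtures. arXiv:2602.05294.

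[HS] W. Holsztyński, J. Slawny, Peierls condition and number of ground states. *Comm. Math. Phys.* 61 (1978), 177–190.

[MSS1] A. Mazel, I. Stuhl, Y. Suhov, Kepler's conjecture and phase transitions in the high-density hard-core model on $\mathbb Z^3$. arXiv:2112.14250.

[MSS2] A. Mazel, I. Stuhl, Y. Suhov, The hard-core model on $\mathbb Z^3$ and Kepler's conjecture. arXiv:2304.08642.

[MSS3] A. Mazel, I. Stuhl, Y. Suhov, The Pirogov–Sinai theory for infinite interactions. arXiv:2409.02328.

[PS] S. A. Pirogov, Ya. G. Sinai, Phase diagrams of classical lattice systems. *Teor. Mat. Fiz.* 25 (1975) and 26 (1976).

[Z] M. Zahradník, An alternate version of Pirogov–Sinai theory. *Comm. Math. Phys.* 93 (1984), 559–581.
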